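\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=3cm,outer=3cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of uniqueness in emission tomography\\ with multi-bang attenuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holman and Richardson showed that the attenuated Radon transform $R_af$ determines both a non-negative source $f\in C^1_c(\R^2)$ and an attenuation $a$ that is constant between nested convex curves, provided enough lines meet the source. We give a short, self-contained proof. We compare two pairs with the same data at a point where a curve touches an enclosing circle, using one second difference of the data. This makes it unnecessary to classify or locate the singularities of $R_af$. Corners and flat edges are allowed, and the curves need not be smooth.
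\end{abstract}

\section{Introduction}

Emission tomography asks for the density $f$ of a radiation source inside a body, given the radiation that leaves the body. In the planar model without scattering, the flux $u(x,\theta)$ at $x\in\R^2$ in the direction $\theta\in\mathbb{S}^1$ solves the transport equation
\[
\theta\cdot\nabla u(x,\theta)+a(x)u(x,\theta)=f(x)
\]
with no incoming radiation. Both $f$ and the attenuation $a$ have compact support. Write $\theta=(\cos\omega,\sin\omega)$ and $\theta^\perp=(-\sin\omega,\cos\omega)$. The flux that leaves along the directed line $t\mapsto s\theta^\perp+t\theta$ is the attenuated Radon transform
\[
R_af(s,\theta)=\int_{-\infty}^\infty f(s\theta^\perp+t\theta)\,e^{-Da(s\theta^\perp+t\theta,\theta)}\dd t,
\qquad Da(x,\theta)=\int_0^\infty a(x+t\theta)\dd t .
\]
The identification problem of single photon emission computed tomography (SPECT) is to recover $a$ as well as $f$ from $R_af$.

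For known $a$ there are inversion formulas for $f$ \cite{ABK,Novikov}. For unknown $a$ uniqueness can fail, for instance when $f=0$ or when $a$ and $f$ are radial \cite{Stefanov}. Positive results therefore need extra structure. Solmon \cite{Solmon} treated an unknown constant attenuation, Bukhgeim \cite{Bukhgeim} treated a multiple of the characteristic function of a star-shaped set, and Stefanov \cite{Stefanov} obtained local results from the linearised problem.

Our subject is the uniqueness theorem of Holman and Richardson \cite[Theorem 2]{HR}, in which $a$ takes finitely many values (it is \emph{multi-bang}) and jumps across nested convex curves. Their proof describes the singularities of $R_af$ caused by corners, flat edges, and tangencies of zero and non-zero curvature. It locates the points of tangency with an angular derivative and assembles the curves from convex hulls. It then recovers $f$ by reducing to a uniqueness theorem for integrals over parabolas with an analytic weight. Later work allows discontinuous sources and sets that are not nested, but assumes analytic interfaces and a non-cancellation condition \cite{HR2}, or known circular interfaces \cite{HHHJR}. It does not contain the theorem of \cite{HR}.

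We prove two statements.
\begin{enumerate}
\item Theorem \ref{thm1}. One formula, valid at tangencies and at corners, compares the second difference of $R_af$ across a line with that of the chord length of a convex set.
\item Theorem \ref{thm2}. The uniqueness theorem of \cite{HR} holds, even without smoothness of the curves.
\end{enumerate}
The saving comes from comparing two solutions instead of reconstructing one. To tell two convex sets apart we need only one boundary point, and we take a point of contact with an enclosing circle. Such a point is never inside a flat edge or at a smooth point of zero curvature. To compare the jumps of $a$ we use the same construction, with the circle centred at a point where $f>0$.

Several ingredients are borrowed. The induction from the outside inwards is from \cite{HR}, as is the observation that a singularity of the data is proportional to the jump of $a$ times the radiation emitted upstream. Lemma \ref{lem:lin} is the linearisation of \cite{Stefanov}, applied to neighbouring lines. Enclosing circles are familiar from the proof of Straszewicz's theorem on exposed points \cite{Straszewicz}. Lemma \ref{lem:support} is the known support theorem for the exponential Radon transform \cite{Hertle}, and we prove it by the moment method of Strichartz \cite{Strichartz}, as extended to weights in \cite{Boman,DO}. All of these are proved below, using only calculus and elementary convexity.

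Subsection \ref{sec:def} fixes the definitions, subsections \ref{sec:thm1} and \ref{sec:thm2} prove the two theorems, and section \ref{sec:conc} comments on the scope of the argument.

\section{Theoretical results for the identification problem}

\subsection{Set-up and definitions}\label{sec:def}

A \emph{convex domain} is a non-empty bounded open convex set $C\subset\R^2$. A line \emph{crosses} $C$ if it meets $C$, and \emph{supports} $C$ if it meets $\overline C$ but not $C$. A boundary point is a \emph{corner} if it lies on more than one supporting line. Otherwise its only supporting line is the \emph{tangent}. There are at most countably many corners, since their arcs of outer normals have disjoint interiors. We call $x\in\partial C$ a \emph{contact point} if $x\in\partial B$ for some open disc $B\supset C$. The smallest such disc with any prescribed centre has a contact point on its boundary.

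\begin{defn}{\bf (Nested)}
An attenuation is nested if
\[
a=\sum_{j=1}^N c_j\chi_{C_j},
\]
where $N\geq0$, the $c_j$ are non-zero real numbers, and the $C_j$ are convex domains with $\overline{C_{j+1}}\subset C_j$.
\end{defn}

\begin{defn}{\bf (Visible)}\label{def:visible}
Let $a$ be nested and let $f\in C^1_c(\R^2)$ be non-negative. The pair $(a,f)$ is visible if, for every contact point $x$ of every $C_j$,
\begin{enumerate}
\item the tangent at $x$ meets $\{f>0\}$ if $x$ is not a corner, and
\item some line through $x$ meets $\{f>0\}$ if $x$ is a corner.
\end{enumerate}
\end{defn}

\noindent In particular, a visible pair with $N\geq1$ has $f\not\equiv0$. Finally, the part of the measurement that is emitted before the line reaches $x$ is
\[
U_{a,f}(x,\theta)=\int_{-\infty}^0 f(x+t\theta)\,e^{-Da(x+t\theta,\theta)}\dd t .
\]
For continuous $f\geq0$, it is positive exactly when the ray $\{x+t\theta : t<0\}$ meets $\{f>0\}$.

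\subsection{Theorem \ref{thm1} and related results}\label{sec:thm1}

For a function $F$ of $s$ and for $h>0$, write $\Delta F=F(h)+F(-h)-2F(0)$.

\begin{theorem}\label{thm1}
Let $f\in C_c^1(\R^2)$ and $a=c\chi_C+\sum_{i=1}^m e_i\chi_{E_i}$, where $C$ and the $E_i$ are convex domains and the coefficients are real, possibly zero. Let $L$ be the line through $x\in\partial C$ with direction $\theta$. Assume that $L\cap\partial C$ is finite, that $L$ supports no $E_i$, and that either
\begin{enumerate}
\item $x$ is not a corner of $C$, and $L$ is the tangent at $x$, or
\item $x$ is a corner of $C$, and $L$ contains no other corner of $C$ and no corner of any $E_i$.
\end{enumerate}
Let $F(s)=R_af(x\cdot\theta^\perp+s,\theta)$, and let $\ell(s)$ be the length of $C\cap(L+s\theta^\perp)$. Then $\Delta\ell\neq0$ for small $h$, and
\begin{equation}\label{eq:main}
\lim_{h\to0^+}\frac{\Delta F}{\Delta\ell}=-c\,U_{a,f}(x,\theta).
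\end{equation}
\end{theorem}

\noindent In this subsection $(t,s)$ stands for the point $x+t\theta+s\theta^\perp$, and $\Delta$ acts in the variable $s$. Put
\[
U(t)=U_{a,f}(x+t\theta,\theta),\qquad \rho(s)=|s|+\int|a(t,s)-a(t,0)|\dd t .
\]
We first expand the data to first order in $\rho$.

\begin{lemma}\label{lem:lin}
If $\rho(s)\to0$ as $s\to0$, then
\begin{equation}\label{eq:lin}
\Delta F=-\int U\,\Delta a\dd t+o\big(\rho(h)+\rho(-h)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $A(t,s)=\int_t^\infty a(\tau,s)\dd\tau$, so that $|A(t,s)-A(t,0)|\leq\rho(s)$. Since $f\in C^1_c$, we have, uniformly in $t$,
\[
f(t,s)e^{-A(t,s)}=\Big(f(t,0)+s\,\partial_sf(t,0)-f(t,0)\big(A(t,s)-A(t,0)\big)\Big)e^{-A(t,0)}+o(\rho(s)).
\]
Integrate over a bounded interval of $t$ outside which $f$ vanishes, and apply Fubini's theorem to the term containing $A(t,s)-A(t,0)$. With a constant $k$ this gives
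\[
F(s)=F(0)+ks-\int U(t)\big(a(t,s)-a(t,0)\big)\dd t+o(\rho(s)).
\]
Now add the cases $s=h$ and $s=-h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $E$ be a convex domain crossed by $L$. For small $|s|$ its section at height $s$ is an interval $(p(s),q(s))$, with $p$ convex and $q$ concave. These functions have finite one-sided derivatives at $0$, so the ends of the section move by $O(|s|)$. As $U$ is continuous,
\begin{equation}\label{eq:cross}
\int U\,\Delta\chi_E\dd t=U(q(0))\,\Delta q-U(p(0))\,\Delta p+o(h).
\end{equation}
The quotients $\Delta p/h$ and $\Delta q/h$ tend to the jumps of $p'$ and $q'$ at $0$. Such a jump is non-zero exactly when the corresponding end of the chord $L\cap E$ is a corner.

Each $E_i$ is either crossed by $L$ or at a positive distance from it. Hence the $E_i$ contribute $O(h)$ to $\rho(\pm h)$. To the integral in \eqref{eq:lin} they contribute $O(h)$ in case 1 and $o(h)$ in case 2. It remains to consider $C$.

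Suppose that $L$ crosses $C$. Then we are in case 2, and exactly one end of the chord is a corner, namely $x=(0,0)$. So $\Delta\ell=\Delta q-\Delta p=-\beta h+o(h)$ with $\beta>0$, and \eqref{eq:cross} for $E=C$ equals $U(0)\Delta\ell+o(h)$. Since $\rho(\pm h)=O(h)$, Lemma \ref{lem:lin} gives \eqref{eq:main}.

Suppose instead that $L$ supports $C$. Then $L\cap\overline C=\{x\}$, and by symmetry we may assume $C\subset\{s>0\}$. Now $\Delta\chi_C=\chi_C(\cdot,h)$ is the characteristic function of an interval of length $\ell(h)=\Delta\ell$, which shrinks to $t=0$ as $h\to0$. Thus
\[
\int U\,\Delta\chi_C\dd t=\big(U(0)+o(1)\big)\ell(h),\qquad \rho(\pm h)=O\big(h+\ell(h)\big).
\]
If the rays $\{t=k_1s,\ s>0\}$ and $\{t=k_2s,\ s>0\}$ meet $C$, then convexity gives $\ell(h)\geq|k_1-k_2|h$ for small $h$. Hence $h=O(\ell(h))$. In case 1 every such ray meets $C$, because otherwise a line separating it from $C$ would be a second supporting line at $x$. So in that case $h=o(\ell(h))$. In both cases the contribution of the $E_i$ and the error in \eqref{eq:lin} are $o(\ell(h))$, and \eqref{eq:main} follows.
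\end{proof}

\subsection{Theorem \ref{thm2} and related results}\label{sec:thm2}

\begin{theorem}\label{thm2}
If $(a,f)$ and $(b,g)$ are visible pairs and $R_af=R_bg$, then $a=b$ and $f=g$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2]{HR}. There $f\in C^1_c(\R^2)$ is non-negative and $a$ is \emph{nicely multi-bang}, so that, after terms with $c_j=0$ are dropped, $a$ is nested and each $\partial C_j$ is smooth apart from corners. Condition 1 of Definition \ref{def:visible} is assumed at every point of non-zero curvature, and condition 2 at every corner. At a smooth point of contact with a disc of radius $r$ the curvature is at least $1/r$, so these pairs are visible. As in \cite{HR}, uniqueness is meant among pairs that satisfy the hypotheses.
\end{remark}

\noindent Write $a=\sum_{j=1}^Nc_j\chi_{C_j}$ and $b=\sum_{j=1}^{N'}d_j\chi_{G_j}$. The proof needs two lemmas. The first compares the pairs at a contact point.

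\begin{lemma}\label{lem:contact}
Assume the hypotheses of Theorem \ref{thm2}. Let $B\supset C_j$ be an open disc with centre $z$, and let $x\in\partial B\cap\partial C_j$. Suppose that every $G_i$ different from $C_j$ either contains $x$ or has its closure in $B$. Let $d=d_i$ if $G_i=C_j$ for some $i$, and let $d=0$ otherwise. Then there is a direction $\theta$ such that
\begin{equation}\label{eq:contact}
U_{a,f}(x,\theta)>0\qquad\text{and}\qquad c_j\,U_{a,f}(x,\theta)=d\,U_{b,g}(x,\theta).
\end{equation}
If $f(z)>0$, we can also require $(x-z)\cdot\theta\geq0$.
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_m$ be all the sets $C_i$ and $G_i$ that differ from $C=C_j$. By nesting and the hypothesis, each of them contains $x$ or has its closure in $B$. It suffices to find a line as in Theorem \ref{thm1} with $U_{a,f}(x,\theta)>0$. Indeed, that theorem then applies to both pairs, and the left side of \eqref{eq:main} is the same for both.

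If $x$ is not a corner, the tangent to $C$ at $x$ is the tangent to $B$. It meets $\overline C$ only at $x$ and supports no $E_i$. By visibility it meets the open set $\{f>0\}$, and so contains a point $y\neq x$ with $f(y)>0$. Direct it from $y$ to $x$. Then $U_{a,f}(x,\theta)>0$ and $(x-z)\cdot\theta=0$.

If $x$ is a corner, choose $y\neq x$ with $f(y)>0$, taking $y=z$ when $f(z)>0$. Every $\theta$ close to the direction of $x-y$ has $U_{a,f}(x,\theta)>0$ and $(x-y)\cdot\theta>0$. Theorem \ref{thm1} excludes only countably many lines through $x$: those through another corner, at most two containing a segment of $\partial C$, and at most two supporting each $E_i$ (as $x\notin\partial E_i$). So a suitable $\theta$ exists.
\end{proof}

\noindent The second lemma determines the source where the attenuation is constant.

\begin{lemma}\label{lem:support}
Let $w\in C^1_c(\R^2)$ and $\mu\in\R$, and let $K$ be compact and convex, possibly empty. If $\int w(s\theta^\perp+t\theta)e^{\mu t}\dd t=0$ for every directed line $(s,\theta)$ that misses $K$, then $w=0$ outside $K$.
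\end{lemma}

\begin{proof}
Put $H(t,s,\omega)=w(s\theta^\perp+t\theta)$ and $M_n(s,\omega)=\int t^ne^{\mu t}H\dd t$ for $n\geq0$, with $M_{-1}=0$. The chain rule gives $\partial_\omega H=t\,\partial_sH-s\,\partial_tH$, so an integration by parts gives
\[
\partial_sM_{n+1}=\partial_\omega M_n-s\,(\mu M_n+nM_{n-1}).
\]
Let $W$ be the open set of $(s,\omega)$ such that $y\cdot\theta^\perp<s$ for all $y\in K$. By assumption $M_0=0$ on $W$. If $M_{n-1}$ and $M_n$ vanish on $W$, then so does $\partial_sM_{n+1}$. Increasing $s$ keeps us in $W$, and $M_{n+1}=0$ for large $s$, so $M_{n+1}=0$ on $W$. Thus all the moments vanish on $W$, and the Weierstrass approximation theorem shows that $w=0$ on the corresponding lines. Every point outside $K$ lies on one of these lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $C_0=G_0=\R^2$, $C_j=\emptyset$ for $j>N$, and $G_j=\emptyset$ for $j>N'$. Let $j\geq1$, and assume inductively that
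\begin{equation}\label{eq:ind}
C_i=G_i\ \text{ and }\ c_i=d_i\ \text{ for }1\leq i<j,\qquad f=g\ \text{ outside }C_{j-1}.
\end{equation}
For $j=1$ this says nothing.

\smallskip\noindent\emph{Step 1: $C_j=G_j$.}
Suppose that $C_j\not\subset G_j$. As both sets are open and convex, there is a point $y\in C_j\setminus\overline{G_j}$. Some open half-plane, and hence some large open disc, contains $\overline{G_j}$ but not $y$. Increase the radius of this disc until it first contains $C_j$. The resulting disc $B$ has a point $x\in\partial B\cap\partial C_j$. For $i<j$ we have $x\in C_i=G_i$, and for $i\geq j$ we have $\overline{G_i}\subset B$. So Lemma \ref{lem:contact} applies with $d=0$, and \eqref{eq:contact} contradicts $c_j\neq0$. Hence $C_j\subset G_j$, and the reverse inclusion follows by exchanging the two pairs.

\smallskip\noindent\emph{Step 2: $f=g$ outside $C_j$.}
We now know that $a=b$ outside $C_j$. On a line that misses $\overline{C_j}$ we therefore have $R_a(f-g)=0$. On such a line, $f-g$ vanishes outside the interval that lies in $C_{j-1}$. On this interval $a$ equals the constant $\mu=\sum_{i<j}c_i$, so $e^{-Da}$ is a positive multiple of $e^{\mu t}$. Lemma \ref{lem:support} gives $f=g$ outside $\overline{C_j}$, and by continuity outside $C_j$. If $C_j=\emptyset$, the theorem is proved.

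\smallskip\noindent\emph{Step 3: $c_j=d_j$ if $C_j\neq\emptyset$.}
Choose $z$ with $f(z)>0$. Let $B$ be the smallest open disc with centre $z$ that contains $C_j=G_j$, and let $x\in\partial B\cap\partial C_j$. By nesting, Lemma \ref{lem:contact} applies with $d=d_j$, and gives $\theta$ satisfying \eqref{eq:contact} and $(x-z)\cdot\theta\geq0$. The forward ray $\{x+t\theta:t>0\}$ then misses $B$, so $a=b$ and $f=g$ on it. The difference
\[
R_af(x\cdot\theta^\perp,\theta)-U_{a,f}(x,\theta)=\int_0^\infty f(x+t\theta)\,e^{-Da(x+t\theta,\theta)}\dd t
\]
involves only this ray, and so is the same for both pairs. Hence $U_{b,g}(x,\theta)=U_{a,f}(x,\theta)>0$, and \eqref{eq:contact} gives $c_j=d_j$.

\smallskip
This proves \eqref{eq:ind} with $j+1$ in place of $j$. The induction ends in Step 2 when $j=N+1$.
\end{proof}

\begin{remark}
Condition 1 of Definition \ref{def:visible} may be allowed to fail at countably many points, such as points where two smooth arcs join with a common tangent. In Steps 1 and 3 the centre of $B$ can be moved within an open set, and a given non-corner point can be the contact point only if the centre lies on its normal line. We simply choose centres off these countably many lines.
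\end{remark}

\section{Conclusion}\label{sec:conc}

The uniqueness theorem of \cite{HR} follows from a second-difference formula, used at two contact points for each convex set, together with a moment recursion. Convexity supplies all the boundary regularity that is needed. We have not reproved the finer description of singularities in \cite[Theorem 1]{HR}, which the argument does not use, and we obtain no stability estimate. For attenuations that are not nested, Step 2 would need a support theorem for non-constant attenuation, and the choice of contact points would also have to change.

\end{document}
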